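\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\roman*),itemsep=0pt,topsep=5pt}

\newcommand{\Q}{\mathbb{Q}_p}
\newcommand{\M}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pcf}{p\mathrm{CF}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sq}{\subseteq}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\U}{U}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{fct}[dfn]{Fact}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{pro}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{thm}{Theorem}
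\newtheorem*{Thm}{Theorem}
\newtheorem*{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{Example}{Example}

\title{Ellis Groups of Groups Interpretable in $p$-Adically Closed Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group interpretable, with arbitrary parameters, in an arbitrary $p$-adically closed field $M$. From the adjoint representation of $G$ we construct a definably amenable subgroup $B$, and we prove that the Ellis group of the flow $S_G(M^\ext)$ is topologically isomorphic to $B/B^{00}$. In particular it does not depend on the model. Earlier computations required $G$ to be definable in the field sort with parameters from $\Q$.

As an application we determine exactly when the Ellis group is profinite, as Bao and Yao conjectured it always is. This happens if and only if $G^0=G^{00}$, which holds for all groups interpretable over $\Q$ but not in general. The identity component of the Ellis group is always abelian.
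\end{abstract}

\section{Introduction}

This paper determines the Ellis group of every group interpretable in a $p$-adically closed field. To a group $G$ definable in a structure $M$, Newelski \cite{New} attached the flow $S_G(M^\ext)$ of external types and an epimorphism from its Ellis group onto $G/G^{00}$. He conjectured that this map is an isomorphism in tame theories. Chernikov and Simon \cite{CS} proved that it is so for definably amenable $NIP$ groups. It is not so for $\SL(2,\mathbb R)$ \cite{GPP} or for $\SL(2,\Q)$ \cite{PPY}. One is then left with two questions: what the Ellis group is, and whether it depends on $M$. For the $o$-minimal case see \cite{Jag}.

In the $p$-adic case, Bao and Yao \cite{BY} treated linear algebraic groups over $\Q$ with an Iwasawa decomposition $G=KB$, where $B$ is a Borel subgroup over $\Q$. They showed that the Ellis group over any $M\succ\Q$ is abstractly isomorphic to $B/B^0$. They also conjectured that the Ellis group of any group definable in a $p$-adically closed field is abstractly isomorphic to a profinite group.

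The strongest results we know of are due to Yao and Zhang \cite{YZ}, and rest on the structure theory of Pillay, Yao and Zhang \cite{PYZ}. By \cite[Theorem A]{YZ}, if $G$ is definable over $\Q$ and $M\succ\Q$, then the Ellis group is isomorphic to $B/B^{00}$, where $B$ is a ``definably amenable component'' of $G$. By \cite[Theorem B]{YZ}, a group definable in a $p$-adically closed field satisfies Newelski's conjecture if and only if it is definably amenable.

We remove the restriction on the parameters, and we allow groups in imaginary sorts, which the structure theory of \cite{PYZ} does not cover. An interpretable group $G$ has a Lie algebra $\fg$, and it acts on the quotient of $\fg$ by its solvable radical. Let $\fs$ be the sum of the simple ideals of this quotient on which the action is unbounded. Let $B\leq G$ be the stabilizer of a minimal parabolic subalgebra of $\fs$ (see Definition \ref{defB}). For a connected linear algebraic group with a Borel subgroup over the base field, $B$ is such a Borel subgroup. Our first result is Theorem \ref{main} below.

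\begin{Thm}
Let $G$ be a group interpretable over a $p$-adically closed field $M$. Then $B$ is definably amenable, and the Ellis group of $S_G(M^\ext)$, with the $\tau$-topology, is topologically isomorphic to $B/B^{00}$. In particular it does not depend on $M$.
\end{Thm}

The second result, Theorem \ref{structure} below, decides the conjecture of Bao and Yao for each group.

\begin{Thm}
Let $G$ and $M$ be as above, and let $E$ be the Ellis group.
\begin{enumerate}
\item The kernel of $E\to G/G^{00}$ is profinite. It is trivial iff $G$ is definably amenable, iff $\fs=0$.
\item $E$ is abstractly isomorphic to a profinite group iff $E$ is profinite, iff $G^0=G^{00}$.
\item The identity component of $E$ is abelian.
\end{enumerate}
\end{Thm}

\begin{Cor}
The conjecture of Bao and Yao holds for all groups interpretable over $\Q$, and for all definable subgroups of $\GL(n)$ over any $M$. It fails for a one-dimensional definable group whenever the value group of $M$ is not $\mathbb Z$.
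\end{Cor}

Definable groups with $G^0\neq G^{00}$ were already known (see \cite{OP,Acosta}), so the bare failure of the conjecture is easy. The content of (ii) is that there is no other obstruction.

With nonstandard parameters there is no standard part map. We work instead with the infinitesimals over $M$, as in \cite{PS,YZ}, and keep from \cite{BY} the idea of absorbing infinitesimals into a generic type of an open compact subgroup. With imaginaries, the difficulty is that the adjoint representation says nothing about its kernel, which may be an infinite discrete group. We handle this by a recurrence lemma (Lemma \ref{recurrence}): over $\Q$, a minimal subshift arising from a uniformly locally constant definable function is a single orbit.

The rest of the introduction fixes notation and collects the results we quote. Section 2.1 studies groups interpretable over $\Q$. Section 2.2 computes the Ellis group of a group that acts proximally on the cosets of a definably amenable subgroup. Section 2.3 shows that every interpretable group is of this kind. Section 2.4 deals with profiniteness and gives examples.

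\subsection{Notations}

A $p$-adically closed field is a model of $\pcf=\mathrm{Th}(\Q,+,\times,0,1)$. We write $\M$ for a monster model, $M$ for a small elementary submodel, and $\nu:\M^\times\to\Gamma$ for the valuation. We do not assume that $M$ contains $\Q$. The field $k_0$ of algebraic numbers in $\Q$ is an elementary submodel of every model. The theory has $NIP$ and has definable Skolem functions in the field sort; see \cite{Belair}.

For sets, subgroups and maps, ``definable'' refers to $\M^{\mathrm{eq}}$. A definable set is \emph{real} if it lies in some $\M^n$. An \emph{interpretable group} is a group definable in $\M^{\mathrm{eq}}$, and a \emph{definable group} is one whose underlying set is real. Global types are realized in a larger monster model.

We put $[x,y]=xyx^{-1}y^{-1}$. Complex matrices carry the operator norm. We often use that the unitary group $\U(n)$ has no nontrivial subgroup inside $\{x:\|x-1\|<1\}$.

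\subsection{Definable topological dynamics}

Let $G$ be interpretable over $M$. We identify $S_G(M^\ext)$ with the space of global types in $G$ that are finitely satisfiable in $M$, and abbreviate it to $S_G$. For $r\in S_G$ and $C\supseteq\M$, let $r|C$ be the unique extension of $r$ over $C$ that is finitely satisfiable in $M$. The semigroup operation is
\[
r*s=\tp(ab/\M),\qquad b\models s,\quad a\models r|\M b .
\]
It is continuous in $r$ and extends the action of $G(M)$. If $B\leq G$ is $M$-definable, then $S_B$ is a closed subsemigroup of $S_G$.

The minimal subflows of $S_G$ are its minimal left ideals. Each has the form $S_G*u$ with $u$ idempotent, and then $E=u*S_G*u$ is a group, the \emph{Ellis group}. In the \emph{$\tau$-topology}, a point $x\in E$ is in the closure of $D\sq E$ iff there are nets $g_i\in G(M)$ and $d_i\in D$ with $g_i\to u$ and $g_id_i\to x$ in $S_G$. This topology is quasi-compact. Up to topological isomorphism, $E$ does not depend on the choices made. See \cite{Glasner,KP,New}.

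\subsection{$NIP$, definable amenability, and connected components}

As usual, $G^{00}$ is the smallest type-definable subgroup of bounded index, and $G^0$ is the intersection of the definable subgroups of finite index. The group $G/G^{00}$ is compact in the logic topology, and it is profinite iff $G^0=G^{00}$. A surjective definable homomorphism $G\to H$ maps $G^{00}$ onto $H^{00}$. A continuous function on $G/G^{00}$, viewed as a function on $G$, is a uniform limit of $M$-definable functions with finitely many values.

The group $G$ is \emph{definably amenable} if it has a left invariant Keisler measure. It is enough to have one over some model over which $G$ is defined \cite[Section 5]{HPP}.

\begin{fct}[{\cite[Section 5]{CS}}]\label{CS}
If $G$ is definably amenable, then $r\mapsto r/G^{00}$ is a group isomorphism from any Ellis group of $S_G$ onto $G/G^{00}$.
\end{fct}

\begin{fct}[{\cite[Section 4]{HPP}}]\label{fsg}
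If $A$ is an fsg group over $M$, then it has a global generic type. Any such type is finitely satisfiable in $M$, and is invariant under left and right translation by $A^{00}$.
\end{fct}

For $Y$ definable over $\Q$, let $\cD(Y)$ be the set of scalar or matrix valued functions on $Y(\Q)$ that are uniform limits of $\Q$-definable functions with finitely many values.

\begin{fct}\label{delon}
\begin{enumerate}
\item Every type over $\Q$ is definable \cite{Delon}. Equivalently, externally definable sets in $\Q$ are definable.
\item Consequently every Keisler measure $m$ over $\Q$ is definable \cite[Section 2]{CPS}: if $\varphi\in\cD(Y\times Y')$, then $y'\mapsto\int\varphi(y,y')\,dm(y)$ is in $\cD(Y')$.
\end{enumerate}
\end{fct}

\subsection{Groups interpretable in $p$-adically closed fields}\label{interp}

In every model of $\pcf$, the definable subsets of $\Gamma^n$ are Presburger sets, and definable functions on $\Gamma$ are piecewise affine \cite{Cluckers}. On each of finitely many pieces such a function is constant or injective. Compactness gives the following uniform version.

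\begin{fct}\label{presburger}
Let $(F_h)_h$ be a family of functions $\N\to\N$ definable in $\Q$, where $\N$ is viewed inside the value group. Then there is $k$ such that each $F_h$ has at most $k$ fibres with more than $k$ elements.
\end{fct}

Johnson showed that an interpretable group has a unique \emph{admissible} group topology. We use the following properties.

\begin{fct}[\cite{Johnson}]\label{johnson}
Let $G$ be an interpretable group.
\begin{enumerate}
\item The topology is Hausdorff and has a definable basis. Some neighbourhood of $1$ is definably homeomorphic to an open subset of $\M^d$. There is a definable continuous open surjection from a real definable set onto $G$.
\item A definable subset of dimension $\dim G$ has nonempty interior.
\item Definable subgroups are closed and carry the subspace topology. Definable homomorphisms are continuous, and surjective ones are open.
\item For a definable group, the topology is the manifold topology of \cite{Pillay}.
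\item $G$ has fsg iff it is definably compact.
\end{enumerate}
\end{fct}

If $G$ is defined over $M$, then so is the topology, by uniqueness. The maps in (i) can then be chosen over $M$.

We will often argue \emph{by transfer}. The group $G$, together with finitely many auxiliary definable objects such as those in (i), is given by formulas with a finite tuple of parameters. Any first order condition satisfied by this tuple is satisfied by some tuple from $\Q$. Equivalently, a first order consequence that holds for all such data over $\Q$ holds over $M$.

Let $W$ be a neighbourhood of $1$ that corresponds to a ball in a chart, and let $A=\{g:gW=W\}\sq W$. Over $\Q$ this is a compact open subgroup. By transfer, $G$ always has a basis at $1$ of definable, definably compact, open subgroups, each definably isomorphic to a definable group.

Such an $A$ has a definable differentiable structure, which is analytic over $\Q$ \cite{Pillay}. Conjugation by $g\in G$ is a definable isomorphism between open subgroups of $A$. It is differentiable at a generic point, hence everywhere. Let $\fg$ be the tangent space at $1$, let $\Ad(g)\in\GL(\fg)$ be the differential of conjugation by $g$, and let $\ad$ be the differential of $\Ad$. These objects are defined uniformly in the parameters. Over $\Q$, the group $G(\Q)$ is a $p$-adic Lie group and they have their usual meaning.

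Finally, if $G$ is defined over $\Q$, then $G(\Q)$ is the union of an increasing \emph{definable} family $(G_n)_{n\in\N}$ of compact sets. To see this, partition the real set in (i) into finitely many locally closed definable pieces. In each piece take the points of norm at most $p^n$ whose distance from the frontier of the piece is at least $p^{-n}$. Let $G_n$ be the union of the images of these compact sets.

\subsection{Semisimple Lie algebras over $\Q$}\label{ss}

A simple Lie algebra is \emph{isotropic} if it has a nonzero $\ad$-nilpotent element. For a semisimple Lie algebra $\fs$, let $L(\fs)\leq\Aut(\fs)$ be the image of the group of rational points of the simply connected algebraic group with Lie algebra $\fs$. Except where another source is given, the following can be found in \cite{BT}, \cite[Chapter I]{Margulis} and \cite{PlR}.

\begin{fct}\label{dichotomy}
\begin{enumerate}
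\item In each dimension there are finitely many semisimple Lie algebras over $\Q$, up to isomorphism.
\item Let $\fs$ be simple over $\Q$. If $\Aut(\fs)$ has a noncompact open subgroup $H$, then $\fs$ is isotropic and $L(\fs)\leq H$ \cite{Prasad}.
\end{enumerate}
\end{fct}

\begin{fct}\label{isotropic}
Let $\fs=\bigoplus_i\fs_i\neq0$ be a sum of isotropic simple Lie algebras over $\Q$, and let $L=L(\fs)$.
\begin{enumerate}
\item $L$ is an open normal subgroup of finite index in $\Aut(\fs)$. It is the direct product of the groups $L(\fs_i)$, which are nondiscrete and abstractly simple.
\item $L$ acts transitively on the compact space $X$ of minimal parabolic subalgebras of $\fs$. The stabilizer in $\Aut(\fs)$ of $\fp\in X$ is solvable-by-compact, hence amenable.
\item For $\fp\in X$ there are a dense open set $\Omega\sq X$ (the big cell) and an element $a\in L$ fixing $\fp$ such that $a^jx\to\fp$ uniformly on compact subsets of $\Omega$. The determinant of $a$ on $\fs/\fp$ has nonzero valuation.
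\item There is $k_1$ such that every element of $L$ is a product of $k_1$ commutators.
\item There is $c\geq1$ with the following property. If $C\to L$ is a topological central extension with finite kernel, and $z\in[C,C]$ lies in the kernel, then $z^c=1$.
\end{enumerate}
\end{fct}

We comment on the last two items. Since $L$ is perfect, Baire's theorem bounds the commutator length on each compact subset. The Cartan decomposition gives $L=C_0TC_0$, where $C_0$ is compact and $T$ is a product of finitely many images of $\{\mathrm{diag}(t^2,t^{-2}):t\in\Q^\times\}$ under homomorphisms $\SL(2,\Q)\to L$. Each of these matrices is a commutator, and (iv) follows.

By Prasad and Raghunathan \cite{PR}, the group of $\Q$-points of the simply connected group of $\fs_i$ has a universal topological central extension, and its kernel is finite. Let $\hat L$ be the product of these extensions over all $i$. The map $\hat L\to L$ lifts to $C$, and the image of the lift contains $[C,C]$. So (v) holds with $c=|\ker(\hat L\to L)|$.

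By Fact \ref{dichotomy}(i) and transfer, a semisimple Lie algebra over $M$ has a basis with structure constants in $k_0$. In such a basis its simple ideals are defined over $k_0$ and remain simple over $\M$. The group $L$ and the set $X$ are also defined over $k_0$. We regard $X$, a subset of a Grassmannian, as a real definable set. When we argue by transfer, we keep these structure constants fixed.

\section{Main Results}

\subsection{Groups interpretable over $\Q$}

In this subsection all parameters are from $\Q$, and groups are identified with their groups of $\Q$-points.

Call a function $f$ from an interpretable group $G$ to a finite set $\Lambda$ \emph{smooth} if it is definable and there is an open subgroup $A$ with $f(xa)=f(x)$ for all $x\in G$ and $a\in A$. Let $G$ act on $\Lambda^G$ by $(gz)(x)=z(g^{-1}x)$, and let $Z_f$ be the closure of the orbit of $f$.

Every $z\in Z_f$ is right $A$-invariant, so the action of $G$ on $Z_f$ is jointly continuous. Every $z\in Z_f$ has the form $x\mapsto f(g^{-1}x)$ with $g\in G(\M)$. Hence it is definable, by Fact \ref{delon}(i).

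\begin{lem}\label{recurrence}
Let $f$ be smooth and let $H\leq G$ be definable. If $Z\sq Z_f$ is a minimal $H$-subflow and $z\in Z$, then $Z=Hz$, and the stabilizer of $z$ is cocompact in $H$.
\end{lem}

\begin{proof}
Let $(G_n)$ be the exhaustion from Section \ref{interp}, and put $Z_m=(H\cap G_m)z$. This is a compact subset of $Z$. If some $Z_m$ has interior in $Z$, then by minimality finitely many $H$-translates of it cover $Z$, and both conclusions follow. So suppose that every $Z_m$ has empty interior.

For $h\in H$ and $n\in\N$, let
\[
F_h(n)=\min\{m\in\N:\ \text{some element of $Z_m$ agrees with $hz$ on $G_n$}\}.
\]
Since $z$ is definable, $(F_h)_{h\in H}$ is a definable family. Each $F_h$ is nondecreasing. As the $Z_m$ are closed, $F_h$ is eventually equal to $m(h)=\min\{m:hz\in Z_m\}$. Take $k$ as in Fact \ref{presburger}, and call a fibre \emph{large} if it has more than $k$ elements.

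Fix $h\in H$. Since $F_h$ has finitely many values, there is $n$ such that every large fibre of $F_h$ has more than $k$ elements in $[0,n]$. Let $O$ be the set of points of $Z$ that agree with $hz$ on $G_n$. It is open, because $G_n$ meets only finitely many cosets $xA$. So $O\setminus Z_{m(h)}$ is open and nonempty, and it contains $h'z$ for some $h'\in H$.

Now $F_{h'}=F_h$ on $[0,n]$, and $m(h')>m(h)=\max F_h$. Thus $F_{h'}$ has a large fibre over each value over which $F_h$ has one, and it has a further one over $m(h')$. Repeating this step gives a member of the family with more than $k$ large fibres, a contradiction.
\end{proof}

\begin{pro}\label{amenable}
Let $G$ be interpretable over $\Q$, and let $N$ be a definable normal subgroup. Suppose that the adjoint representation of $N$ is trivial, and that $G/N$ is amenable as a locally compact group. Then $G$ is definably amenable.
\end{pro}

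\begin{proof}
We first show that $Z_f$ carries a $G$-invariant probability measure whenever $f$ is smooth. By Lemma \ref{recurrence}, a minimal $N$-subflow of $Z_f$ is a compact homogeneous space $N/N_z$. The modular function of a $p$-adic Lie group is $|\det\Ad|^{\pm1}$. So $N$ and its closed subgroup $N_z$ are both unimodular, and $N/N_z$ has an $N$-invariant probability measure. The $N$-invariant regular probability measures on $Z_f$ therefore form a nonempty compact convex set. The amenable group $G/N$ acts on this set continuously and affinely, so it has a fixed point.

Let $\cA$ be the Boolean algebra of definable sets $Y\sq G$ such that $AY=Y$ for some open subgroup $A$. It is closed under left translation. For $Y_1,\dots,Y_k\in\cA$, the function $f(x)=(1_{Y_j}(x^{-1}))_{j\leq k}$ is smooth, and
\[
(gf)(x)=(1_{xY_j}(g))_{j\leq k}.
\]
So pulling back along $g\mapsto gf$ identifies, equivariantly, the clopen algebra of $Z_f$ with the algebra generated by the left translates of the $Y_j$. The latter algebra thus has an invariant finitely additive probability measure. By compactness, $\cA$ has one as well. Call it $m_0$.

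We pass to all definable sets by the usual smoothing with Haar measure. Let $Y\sq G$ be definable, and let $A$ be a definable compact open subgroup with Haar probability measure $\lambda_A$. Put
\[
\varphi_{A,Y}(x)=\lambda_A\{a\in A:ax\in Y\}.
\]
This function is left $A$-invariant, and it lies in $\cD(G)$ by Fact \ref{delon}(ii). If a definable function $\psi$ with finitely many values is within $\eta$ of it, then so is $x\mapsto\max_{a\in A}\psi(ax)$, whose level sets lie in $\cA$. Hence $m(Y)=\int\varphi_{A,Y}\,dm_0$ is defined.

If $A'\leq A$ is another such subgroup and $A=\bigsqcup_iA'a_i$, then $\varphi_{A,Y}(x)$ is the average of the numbers $\varphi_{A',Y}(a_ix)$. So $m(Y)$ does not depend on $A$. Clearly $m$ is a Keisler measure. It is left invariant because $\varphi_{gAg^{-1},gY}(gx)=\varphi_{A,Y}(x)$.
\end{proof}

For definable groups, the last assertion of the next proposition is due to Johnson and Yao \cite{JY}.

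\begin{pro}\label{finite}
Let $G$ be interpretable over $\Q$. Every homomorphism $\pi:G\to\U(n)$ in $\cD(G)$ has open kernel and finite image. Consequently $G^0=G^{00}$ in $\M$.
\end{pro}

\begin{proof}
Let $f_0$ be a definable function with finitely many values that is within $1/4$ of $\pi$. Some level set of $f_0$ has interior, so $\|\pi(x)-1\|\leq1/2$ near $1$. Hence $\pi$ is trivial on a definable open subgroup $A$. Order the values of $f_0$ in any way, and let $f(x)$ be the least value of $f_0$ on $xA$. Then $f$ is smooth and within $1/4$ of $\pi$.

Take $z$ in a minimal subflow of $Z_f$. By compactness of $\U(n)$, there is $\gamma\in\U(n)$ with $\|z(x)-\gamma\pi(x)\|\leq1/4$ for all $x$. If $hz=z$, then $z(h)=z(1)$, and so $\|\pi(h)-1\|\leq1/2$. Thus $\pi$ is trivial on the stabilizer of $z$, which is cocompact by Lemma \ref{recurrence}. So $G/\ker\pi$ is compact and discrete, hence finite.

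The image of $G(\Q)$ in $G(\M)/G^{00}$ is dense. So every continuous finite-dimensional unitary representation of $G(\M)/G^{00}$ has finite image. By the Peter--Weyl theorem this group is profinite.
\end{proof}

The next lemma lets us use Proposition \ref{finite} for groups with nonstandard parameters. It is a definable version of Kazhdan's theorem on $\varepsilon$-representations \cite{Kazhdan}, proved by the usual averaging. The \emph{defect} of $f:G\to\U(n)$ is $\sup_{x,y}\|f(xy)-f(x)f(y)\|$.

\begin{lem}\label{kazhdan}
Let $G$ be interpretable over $\Q$ and definably amenable. Let $f:G\to\U(n)$ be in $\cD(G)$, with defect at most $\delta\leq1/32$. Then $f$ is within $3\delta$ of a homomorphism with open kernel and finite image.
\end{lem}

\begin{proof}
Let $m$ be a right invariant Keisler measure. Put
\[
\alpha(x,g)=f(x)^{-1}f(xg),\quad \bar f(g)=\int\alpha(x,g)\,dm(x),\quad \Delta(x,g)=\alpha(x,g)-\bar f(g).
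\]
Then $\bar f\in\cD(G)$ by Fact \ref{delon}(ii). Also $\|\bar f-f\|\leq\delta$ and $\|\Delta\|\leq2\delta$. The function $\alpha$ is unitary and satisfies $\alpha(x,gh)=\alpha(x,g)\alpha(xg,h)$. Using the invariance of $m$, we get
\begin{align*}
\bar f(gh)-\bar f(g)\bar f(h)&=\int\Delta(x,g)\Delta(xg,h)\,dm(x),\\
1-\bar f(g)^*\bar f(g)&=\int\Delta(x,g)^*\Delta(x,g)\,dm(x).
\end{align*}
Both sides have norm at most $4\delta^2$. So $f_1=\bar f(\bar f^*\bar f)^{-1/2}$ is a unitary function in $\cD(G)$ within $4\delta^2$ of $\bar f$. Its defect is at most $16\delta^2\leq\delta/2$, and $\|f_1-f\|\leq9\delta/8$.

Iterating, we obtain a sequence that converges uniformly to a homomorphism in $\cD(G)$ within $3\delta$ of $f$. Now apply Proposition \ref{finite}.
\end{proof}

\subsection{Groups acting proximally on a homogeneous space}

From now on $M$ is any model of $\pcf$, and $G=G(\M)$ is interpretable over $M$. Let $\mu$ be the intersection of the $M$-definable neighbourhoods of $1$. It is a type-definable subgroup normalized by $G(M)$. Part (i) of the next lemma is the analogue over $M$ of a lemma of \cite{BY}.

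\begin{lem}\label{mu}
\begin{enumerate}
\item If $\epsilon\in\mu$ and $\tp(g/M\epsilon)$ is finitely satisfiable in $M$, then $g\epsilon g^{-1}\in\mu$.
\item If $H\leq G$ is $M$-definable, then $\mu\cap H\sq H^{00}$.
\item There is $q\in S_G$ with the following property. If $C\supseteq\M$, $a\models q|C$, and $\epsilon\in\mu$ is definable over $C$, then $a\epsilon\models q|C$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For an $M$-definable neighbourhood $V$ of $1$, the formula $x\epsilon x^{-1}\notin V$ has no solution in $G(M)$.

(ii) Let $Y\supseteq H^{00}$ be $M$-definable. By compactness there is an $M$-definable $Y_1$ with $H^{00}\sq Y_1\sq H$ and $Y_1^{-1}Y_1\sq Y$. Finitely many translates of $Y_1$ cover $H$, so $Y_1$ has interior in $H$ by Fact \ref{johnson}. Hence $Y$ contains $V\cap H$ for some $M$-definable neighbourhood $V$ of $1$.

(iii) Let $A$ be an $M$-definable, definably compact, open subgroup. It has fsg, and $\mu\sq A^{00}$ by (ii). By Fact \ref{fsg}, a generic type $q$ of $A$ lies in $S_G$ and is right $\mu$-invariant. This invariance passes to the $M$-invariant extensions $q|C$.
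\end{proof}

Fix an $M$-definable subgroup $B\leq G$, and let
\[
\Sigma=\{r\in S_G:\ r\vdash\mu B\}.
\]
For $r\in\Sigma$ choose $\epsilon\in\mu$ and $b\in B$ with $\epsilon b\models r$, and put $\theta(r)=bB^{00}$. This is well defined. Indeed, any two realizations of $r$ are conjugate over $\M$, automorphisms over $\M$ fix the cosets of $B^{00}$, and $\epsilon b=\epsilon'b'$ implies $b'b^{-1}\in\mu\cap B\sq B^{00}$. On $S_B\sq\Sigma$, the map $\theta$ is the natural map to $B/B^{00}$.

\begin{lem}\label{sigma}
\begin{enumerate}
\item $\Sigma$ is a subsemigroup of $S_G$, and $\theta:\Sigma\to B/B^{00}$ is a homomorphism.
\item Let $q$ be as in Lemma \ref{mu}. For each $r\in\Sigma$ there is $r^\flat\in S_B$ such that $q*s*r=q*s*r^\flat$ for all $s\in S_G$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\in\Sigma$. For $\phi\in r$ and an $M$-definable neighbourhood $V$ of $1$, the formula $\phi(x)\wedge x\in VB$ has a solution in $M$. Hence so does $y\in V\wedge z\in B\wedge\phi(yz)$. It follows that there are $\epsilon\in\mu$ and $b\in B$ such that $\epsilon b\models r$ and $\tp(\epsilon,b/\M)$ is finitely satisfiable in $M$.

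(i) Let $\epsilon'b'\models r'\in\Sigma$, with $\epsilon'\in\mu$ and $b'\in B$. Choose $(\epsilon,b)$ as above so that its type over $\M\epsilon'b'$ is finitely satisfiable in $M$. Then $r*r'$ is realized by
\[
\epsilon b\epsilon'b'=\epsilon\,(b\epsilon'b^{-1})\,bb',
\]
and $b\epsilon'b^{-1}\in\mu$ by Lemma \ref{mu}(i).

(ii) Put $r^\flat=\tp(b/\M)$. Take $g\models s|\M\epsilon b$ and $a\models q|\M\epsilon bg$. By Lemma \ref{mu}(i) and (iii), the element $a'=a\cdot g\epsilon g^{-1}$ also realizes $q|\M\epsilon bg$. So $ag\epsilon b=a'gb$ realizes both $q*s*r$ and $q*s*r^\flat$.
\end{proof}

\begin{dfn}
We say that $G/B$ is \emph{proximal over $M$} if, for all $x_1,\dots,x_n\in G(\M)$ and every $M$-definable neighbourhood $V$ of $1$, there is $g\in G(M)$ with $gx_1,\dots,gx_n\in VB$.
\end{dfn}

\begin{pro}\label{reduction}
Suppose that $B$ is definably amenable, that $G/B$ is proximal over $M$, and that $G\to G/B$ has an $M$-definable section. Then $S_G$ has an Ellis group $E\sq\Sigma$ such that $\theta:E\to B/B^{00}$ is an isomorphism of topological groups.
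\end{pro}

\begin{proof}
Consider the sets $\{g\in G(M):gx\in VB\}$, where $x\in G(\M)$ and $V$ is an $M$-definable neighbourhood of $1$. By proximality they have the finite intersection property. An ultrafilter containing them defines a type $w\in S_G$ with $wx\vdash\mu B$ for all $x\in G(\M)$. Since $w$ is $M$-invariant,
\[
w*S_G\sq\Sigma .
\]
Let $v$ be an idempotent in a minimal subflow of $S_B$, and let $E_B=v*S_B*v$. By Fact \ref{CS}, $\theta$ maps $E_B$ bijectively onto $B/B^{00}$. With $q$ as in Lemma \ref{mu}, put
\[
e=w*q*v*w,\qquad E=e*S_G*v .
\]
Then $E$ is a subsemigroup of $\Sigma$. For $r\in S_G$, Lemma \ref{sigma}(ii) gives
\[
e*r*v=w*\big(q*v*(w*r)\big)*v=w*q*v*(w*r)^\flat*v\in w*q*E_B .
\]
So $E\sq w*q*E_B$.

The map $\theta$ is injective on $w*q*E_B$, because $\theta(w*q*s)=\theta(w*q)\theta(s)$ for $s\in E_B$. On the other hand $\theta(E)\supseteq\theta(e)\theta(E_B)=B/B^{00}$. Hence
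\[
E=w*q*E_B,
\]
and $\theta:E\to B/B^{00}$ is a bijective homomorphism of semigroups. Thus $E$ is a group.

Let $u$ be the identity of $E$. Then $u*S_G*u\sq e*S_G*v=E=u*E*u$, so $E=u*S_G*u$. For any $s\in S_G$, the element $u*s*u$ has an inverse in $E$, whence $u\in S_G*s*u$. So $S_G*u$ is a minimal left ideal, and $E$ is an Ellis group.

It remains to show that $\theta|_E$ is $\tau$-continuous. This suffices because $E$ is quasi-compact and $B/B^{00}$ is Hausdorff. Let $\sigma$ be the section, and put $\beta(g)=\sigma(gB)^{-1}g\in B$. Then $\beta(gb)=\beta(g)b$ for $b\in B$. So $\beta$ induces a continuous map $\bar\beta:S_G\to B/B^{00}$ satisfying $\bar\beta(r*s)=\bar\beta(r)\theta(s)$ for $r\in S_G$ and $s\in S_B$.

Given $d\in E$, let $s\in E_B$ satisfy $\theta(s)=\theta(d)$. Then $u*s\in w*q*E_B=E$ and $\theta(u*s)=\theta(d)$, so $d=u*s$. Hence
\[
\bar\beta(gd)=\bar\beta(gu)\,\theta(d)\qquad(g\in G(M),\ d\in E).
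\]
Suppose that $g_i\to u$ and $g_id_i\to x$, with $g_i\in G(M)$ and $d_i,x\in E$. Then $g_iu\to u*u=u$, and so
\[
\theta(d_i)=\bar\beta(g_iu)^{-1}\bar\beta(g_id_i)\longrightarrow\bar\beta(u)^{-1}\bar\beta(x)=\theta(x).
\]
Thus $\theta$ maps the $\tau$-closure of any $D\sq E$ into the closure of $\theta(D)$.
\end{proof}

\subsection{Minimal subflows and Ellis groups of interpretable groups}

Let $\fr$ be the solvable radical of $\fg$, and let $\rho_0:G\to\Aut(\fg/\fr)$ be induced by $\Ad$. The group $G$ permutes the finitely many simple ideals of $\fg/\fr$.

\begin{dfn}\label{defB}
A simple ideal of $\fg/\fr$ is \emph{unbounded} if its stabilizer in $G$ acts on it by an unbounded set of matrices. Let $\fs$ be the sum of the unbounded ideals. Let $\rho:G\to\Aut(\fs)$ be the action on $\fs$, and let $\fp$ be a minimal parabolic subalgebra of $\fs$ defined over $M$. Put
\[
R=\ker\rho,\qquad B=\{g\in G:\rho(g)\fp=\fp\}.
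\]
If $\fs=0$, then $R=B=G$.
\end{dfn}

The subgroup $B$ plays the role of the definably amenable component of \cite{PYZ,YZ}. Fact \ref{dichotomy}(ii) is used in \cite{PYZ} for a similar purpose. Boundedness is a first order condition, so the construction is compatible with transfer. Write $L=L(\fs)$, and let $X$ be the set of minimal parabolic subalgebras of $\fs$.

\begin{lem}\label{image}
The simple ideals of $\fs$ are isotropic, and $L\leq\rho(G)$. Hence $g\mapsto\rho(g)\fp$ identifies $G/B$ with $X$, and $B$ is unique up to conjugacy.
\end{lem}

\begin{proof}
By transfer we may work in $\Q$. Every derivation of $\fg/\fr$ is inner, so the differential of $\rho_0$ is surjective. Thus $\rho_0$ and $\rho$ are open maps.

Let $\fs_i$ be a simple ideal of $\fs$. Its stabilizer in $G$ has open noncompact image $H_i$ in $\Aut(\fs_i)$. By Fact \ref{dichotomy}(ii), $\fs_i$ is isotropic and $L(\fs_i)\leq H_i$. The group $\rho(G)\cap L(\fs_i)$ is open in $L(\fs_i)$ and is normalized by $H_i$. Since $L(\fs_i)$ is simple and nondiscrete, $L(\fs_i)\leq\rho(G)$. The last sentence follows from Fact \ref{isotropic}(ii).
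\end{proof}

\begin{lem}\label{proximal}
$G/B$ is proximal over $M$, and $G\to G/B$ has an $M$-definable section.
\end{lem}

\begin{proof}
We may assume $\fs\neq0$. The group $G$ is the image of a real definable set, and $X$ is real. So definable Skolem functions give the section.

Fix $n$. We claim that there is $k$, depending only on $n$ and on the structure constants of $\fs$, such that the following holds.
\begin{quote}
For each definable neighbourhood $V$ of $1$ there are $g_1,\dots,g_k\in G$ such that every $n$-tuple from $X$ is moved into $(\rho(V)\fp)^n$ by some $\rho(g_j)$.
\end{quote}
For $V$ defined over $M$, the $g_j$ can then be taken in $G(M)$, and proximality follows. By transfer it is enough to prove the claim in $\Q$.

Take $\Omega$ and $a$ from Fact \ref{isotropic}(iii). The orbit maps $L\to X$ are open, so $\{l\in L:lx\in\Omega\}$ is open and dense for each $x\in X$. Hence each point of $X^n$ has a compact neighbourhood that some element of $L$ moves into $\Omega^n$. As $X^n$ is compact, there are $l_1,\dots,l_k\in L$ and a compact set $C\sq\Omega$ such that every $n$-tuple is moved into $C^n$ by some $l_j$.

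Since $\rho$ is open, $\rho(V)\fp$ is a neighbourhood of $\fp$. So it contains $a^iC$ for some $i$. By Lemma \ref{image} we can choose $g_j$ with $\rho(g_j)=a^il_j$.
\end{proof}

\begin{lem}\label{Bamenable}
$B$ and $R$ are definably amenable.
\end{lem}

\begin{proof}
First work in $\Q$. Let $N=\ker\Ad$, so that $N\leq R\leq B$. By Fact \ref{johnson}(iii), $B/N$ and $R/N$ are isomorphic to the closed subgroups $\Ad(B)$ and $\Ad(R)$ of $\GL(\fg)$. Closed subgroups of amenable groups are amenable. So by Proposition \ref{amenable} it is enough to show that $\Ad(B)$ is amenable.

The group $\Ad(B)$ is an extension of $\rho_0(B)$ by $\Ad(\ker\rho_0)$. On the sum of the simple ideals outside $\fs$, the group $G$ acts through a compact group. So $\rho_0(B)$ is a closed subgroup of the product of a compact group with the stabilizer of $\fp$. It is amenable by Fact \ref{isotropic}(ii).

The Lie algebra of $\ker\rho_0$ is $\fr$, so $\Ad(\ker\rho_0)$ has solvable Lie algebra. A definable subgroup of $\GL(\fg)$ has the same dimension as its Zariski closure, and hence the same Lie algebra. Therefore $\Ad(\ker\rho_0)$ is solvable-by-finite, and $\Ad(B)$ is amenable.

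In general, write $B=B_t$, where $t$ lists the parameters of all the data. There is a formula in $\tp(t)$ all of whose solutions $t'$ in $\Q$ give data of the same kind. For these, $B_{t'}$ is definably amenable. The type $\tp(t)$ is realized in an ultrapower $\Q^I/\mathcal U$ by the class $t^*$ of a family $(t_i)_{i\in I}$ of such solutions. The $\mathcal U$-limit of invariant measures on the groups $B_{t_i}$ is an invariant Keisler measure on $B_{t^*}$ over the ultrapower. Definable amenability depends only on the type of the parameters, so $B$ is definably amenable. The same argument applies to $R$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a group interpretable over a $p$-adically closed field $M$, and let $B$ be as in Definition \ref{defB}. Then $B$ is definably amenable, and the Ellis group of $S_G(M^\ext)$ is topologically isomorphic to $B/B^{00}$. Under this isomorphism, Newelski's map becomes the natural map $B/B^{00}\to G/G^{00}$. Up to topological isomorphism, the Ellis group is the same for all models over which $G$ is defined.
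\end{thm}

\begin{proof}
Lemmas \ref{proximal} and \ref{Bamenable} verify the hypotheses of Proposition \ref{reduction}. Since $\mu\sq G^{00}$, the coset $r/G^{00}$ is the image of $\theta(r)$ for every $r\in\Sigma$. The subgroups $B$ obtained from two different models are conjugate in $G(\M)$, by Lemma \ref{image}.
\end{proof}

In the notation of Proposition \ref{reduction}, the minimal subflow we have found is $S_G*w*q*v$, and $w*q*E_B$ is an Ellis group in it.

\subsection{Profiniteness of the Ellis group}

We keep the notation of Section 2.3. To understand the kernel of $B/B^{00}\to G/G^{00}$, we first compare $R\cap G^{00}$ with $R^{00}$.

\begin{lem}\label{central}
$\rho(G^{00})=L$, and $G^{00}$ acts trivially on $R/R^{00}$ by conjugation.
\end{lem}

\begin{proof}
Since $L$ has finite index in $\rho(G)$, we have $\rho(G^{00})=L^{00}$. The group $L$ is defined over $k_0$, so $L^{00}=L^0$ by Proposition \ref{finite}. By Fact \ref{isotropic}(i), $L(\Q)$ has no proper subgroup of finite index. Hence $L^0=L$.

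The subgroup $R^{00}$ is normal in $G$. The kernel of the action of $G$ on $R/R^{00}$ is $\{g:[g,x]\in R^{00}\text{ for all }x\in R\}$. It is type-definable and has bounded index, so it contains $G^{00}$.
\end{proof}

\begin{lem}\label{exponent}
The group $(R\cap G^{00})/R^{00}$ is abelian of finite exponent.
\end{lem}

\begin{proof}
It is central in $G^{00}/R^{00}$ by Lemma \ref{central}. It is trivial if $\fs=0$, so assume $\fs\neq0$, and let $k_1$ and $c$ be as in Fact \ref{isotropic}.

\medskip
\noindent\emph{Claim. If $r=\prod_{i=1}^k[a_i,b_i]\in R$ with $a_i,b_i\in G^{00}$, then $r^c\in R^{00}$.}
\medskip

Let $\chi:R\to\U(n)$ come from a continuous representation of $R/R^{00}$. By the Peter--Weyl theorem it is enough to show that $\chi(r^c)=1$. Fix $0<\delta\leq1/32$, and take a definable $f:R\to\U(n)$ with finitely many values that is within $\delta/3$ of $\chi$. Put $\Theta=f(r^c)$.

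Call $g\in G$ \emph{good} if $\rho(g)\in L$ and $\|f(gxg^{-1})-f(x)\|\leq\delta$ for all $x\in R$. By Lemma \ref{central}, all elements of $G^{00}$ are good. So the following statements hold:
\begin{itemize}[itemsep=0pt]
\item $f$ has defect at most $\delta$;
\item every element of $L$ is the image of a good element;
\item the $a_i$ and $b_i$ are good, $r=\prod_i[a_i,b_i]$ lies in $R$, and $f(r^c)=\Theta$.
\end{itemize}
They are first order, because $f$ has finitely many values. By transfer there are data over $\Q$ that satisfy them, with the same $\fs$, $k$ and $\Theta$. We use the same letters for these data and work in $\Q$.

By Lemmas \ref{Bamenable} and \ref{kazhdan}, $f$ is within $3\delta$ of a homomorphism $\pi:R\to\U(n)$ whose kernel $R_1$ is open and of finite index. For good $g$ we have
\begin{equation}\label{good}
\|\pi(gxg^{-1})-\pi(x)\|\leq7\delta<1\qquad(x\in R).
\end{equation}
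So the group $\pi(gR_1g^{-1})$ is trivial. Comparing indices, we see that $g$ normalizes $R_1$. Hence $R_1$ is normal in $\rho^{-1}(L)$.

The quotient $\rho^{-1}(L)/R_1$ is an extension of $L$ by the finite group $F=R/R_1$. The homomorphism $L\to\mathrm{Out}(F)$ is trivial, since $L$ has no nontrivial finite quotient. So the extension equals $FC$, where $C$ is the centralizer of $F$. The subgroup $C$ is closed of finite index, and $C\to L$ is a topological central extension with kernel the centre of $F$.

Modulo $R_1$, write $a_i=x_ia_i'$ and $b_i=y_ib_i'$, with $x_i,y_i\in F$ and $a_i',b_i'\in C$. Then
\[
r=\Big(\prod_i[x_i,y_i]\Big)z,\qquad z=\prod_i[a_i',b_i']\in F\cap[C,C].
\]
By Fact \ref{isotropic}(v), $z^c=1$. So $r^c=(\prod_i[x_i,y_i])^c$ in $F$. As $x_i$ and $a_i$ act on $F$ in the same way, \eqref{good} gives $\|\pi([x_i,y_i])-1\|\leq7\delta$. Therefore $\|\Theta-1\|\leq(7ck+3)\delta$.

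Returning to the original data, we get $\|\chi(r^c)-1\|\leq(7ck+4)\delta$. Since $\delta$ was arbitrary, the claim is proved.

\medskip
Let $R_c=\{r\in R\cap G^{00}:r^c\in R^{00}\}$. This is a type-definable normal subgroup of $G^{00}$. Let $D=[G^{00},G^{00}]$. The claim says that $D\cap R\sq R_c$.

Let $W$ be the type-definable set of products of $k_1$ commutators of elements of $G^{00}$. Fact \ref{isotropic}(iv) holds in $\M$ by transfer, so $\rho(W)=L$. It follows that $D=W(D\cap R)$ and $G^{00}=D(R\cap G^{00})$. The first equality shows that the group $DR_c=WR_c$ is type-definable. The second shows that it has bounded index, because $R^{00}\sq R_c$. Hence $DR_c=G^{00}$. Intersecting with $R$ gives $R\cap G^{00}=R_c$.
\end{proof}

We will use that a compact connected group is divisible \cite[Chapter 9]{HM}. In particular, a compact group of finite exponent is profinite.

\begin{thm}\label{structure}
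Let $G$ be a group interpretable over a $p$-adically closed field $M$, and let $E$ be the Ellis group of $S_G(M^\ext)$.
\begin{enumerate}
\item The kernel of $E\to G/G^{00}$ is profinite. It is trivial iff $G$ is definably amenable, iff $\fs=0$.
\item $E$ is abstractly isomorphic to a profinite group iff $E$ is profinite, iff $G^0=G^{00}$.
\item The identity component of $E$ is abelian.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main} we may identify $E$ with $B/B^{00}$, and the kernel with $K=(B\cap G^{00})/B^{00}$.

(i) If $\fs=0$, then $G=B$ is definably amenable and $K$ is trivial. Suppose $\fs\neq0$, and let $P$ be the stabilizer of $\fp$ in $L$. It has finite index in $\rho(B)$, so $\rho(B^{00})=P^{00}$. By Lemma \ref{central}, $\rho(B\cap G^{00})=P$. Since $R^{00}\leq B^{00}\leq G^{00}$, we obtain an exact sequence of compact groups
\[
(R\cap G^{00})/R^{00}\longrightarrow K\longrightarrow P/P^{00}\longrightarrow1 .
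\]
A conjugate of $P$ is defined over $k_0$, so $P/P^{00}$ is profinite by Proposition \ref{finite}. The image of the left-hand term is profinite by Lemma \ref{exponent}. So $K$ is profinite.

By Fact \ref{isotropic}(iii), the definable homomorphism $P\to\Gamma$ given by $l\mapsto\nu(\det l|_{\fs/\fp})$ takes some nonzero integer value $j$. Its reduction modulo $|j|+1$ is a nontrivial definable homomorphism to a finite group. So $P\neq P^{00}$, and $K$ is nontrivial. By Fact \ref{CS}, $G$ is not definably amenable.

(ii) A profinite group has no nontrivial divisible subgroup. So if $E$ is abstractly isomorphic to one, then its identity component is trivial, and $E$ is profinite. By (i), $E$ is profinite iff $E/K\cong G/G^{00}$ is profinite, that is, iff $G^0=G^{00}$.

(iii) We use Jordan's theorem, in the manner of Turing \cite{Turing}. Let $\chi:B\to\U(n)$ come from a continuous representation of $E$. By Jordan's theorem there is $j\geq1$, depending only on $n$, such that every finite subgroup of $\U(n)$ satisfies the law $[x^j,y^j]=1$.

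Fix $x,y\in B$ and $0<\delta\leq1/32$. Take a definable $f:B\to\U(n)$ with finitely many values that is within $\delta/3$ of $\chi$, and put $\Theta=f([x^j,y^j])$. Transfer $G$, $B$, $f$, $x$ and $y$ to $\Q$, preserving $\Theta$ and the bound $\delta$ on the defect. There $f$ is within $3\delta$ of a homomorphism with finite image, by Lemmas \ref{Bamenable} and \ref{kazhdan}. So $\|\Theta-1\|\leq3\delta$. As $\delta$ was arbitrary, $\chi([x^j,y^j])=1$.

Every element of the identity component of $E$ is a $j$-th power. So this component has abelian image under every $\chi$, and it is therefore abelian.
\end{proof}

\begin{cor}
The Ellis group is profinite if $G$ is interpretable over $\Q$, or if $G$ is a definable subgroup of $\GL(n)$ over any $M$.
\end{cor}

\begin{proof}
In both cases $G^0=G^{00}$. In the first case this is Proposition \ref{finite}, and in the second it is a theorem of Johnson and Yao \cite{JY}.
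\end{proof}

\begin{Example}
Suppose that $t\in M^\times$ and $\nu(t)>\mathbb Z$. For $n\geq1$ let
\[
G=\{g\in\GL(n,\M):\ 0\leq\nu(\det g)<n\nu(t)\},
\]
where the product of $g$ and $h$ is whichever of $gh$ and $t^{-1}gh$ lies in $G$. This is a definable group. For $n=1$ it is one-dimensional, and groups of this kind appear in \cite{Acosta}.

Send $g$ to the standard part of the ratio $\nu(\det g)/n\nu(t)$, taken modulo $\mathbb Z$. This is a homomorphism onto $\mathbb R/\mathbb Z$, and closed sets have type-definable preimages. So $G/G^{00}$ maps continuously onto the circle, and $G^0\neq G^{00}$. By Theorem \ref{structure}, the Ellis group is not abstractly isomorphic to a profinite group. This completes the proof of the corollary in the introduction.

For $n\geq2$ we have $\fs=\mathfrak{sl}_n$, and $B$ is the group of upper triangular matrices in $G$. The group $G$ is not definably amenable. By Proposition \ref{finite}, it is not definably isomorphic to a group over $\Q$. So neither Fact \ref{CS} nor \cite[Theorem A]{YZ} applies to it, while Theorem \ref{main} shows that its Ellis group is $B/B^{00}$ over every model containing $t$.
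\end{Example}

\end{document}
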